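\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\begin{document}

\title{Coupled KdV Equations with the Painlev\'e Property:\\ the Complete List}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
All systems of two coupled KdV equations with an invertible dispersion matrix whose solutions do not branch are found. Apart from uncoupled and successively linear systems, they are the nine systems of Sakovich, which proves his conjecture of 1999. It is also shown that every local holomorphic solution of these systems extends meromorphically to all complex $x$.
\end{abstract}

\section{Introduction}

Sakovich \cite{S99}, revising the work of Karasu \cite{Kar}, applied the Painlev\'e test \cite{WTC} to the class
\begin{equation}\label{sys}
\begin{aligned}
&u_{xxx}+auu_x+bvu_x+cuv_x+dvv_x+mu_t+nv_t=0,\\
&v_{xxx}+euu_x+fvu_x+guv_x+hvv_x+pu_t+qv_t=0,
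\end{aligned}
\qquad mq\ne np .
\end{equation}
We allow complex coefficients, and call two systems equivalent if they differ by a linear change of $(u,v)$ and a scaling of $t$. Nine systems were found to pass the test. In the numbering of \cite{S99}, and with $k=0,1$, three of them are
\begin{align*}
\text{(i)}\quad&u_t=u_{xxx}-12uu_x+24kvv_x,\qquad v_t=-2v_{xxx}+12uv_x;\\[1mm]
\text{(iv)}\quad&u_t=u_{xxx}-9v_{xxx}-12uu_x+18vu_x+18uv_x,\\
&v_t=u_{xxx}-5v_{xxx}-12uu_x+12vu_x+6uv_x+18vv_x;\\[1mm]
\text{(v)}\quad&u_t=u_{xxx}+9v_{xxx}-12uu_x-18vu_x-18uv_x+108vv_x,\\
&v_t=u_{xxx}-11v_{xxx}-12uu_x+12vu_x+42uv_x+18vv_x .
\end{align*}
The other six consist of the KdV equation $u_t=u_{xxx}-12uu_x$ and one of
\begin{align*}
\text{(ii)}\ \ &v_t=v_{xxx}-6uv_x, &\text{(iii)}\ \ &v_t=4v_{xxx}-6vu_x-12uv_x,\\
\text{(vi)}\ \ &v_t=v_{xxx}-12uv_x, &\text{(vii)}\ \ &v_t=v_{xxx}-6(uv)_x,\\
\text{(viii)}\ \ &v_t=-2v_{xxx}+12(uv)_x, &\text{(ix)}\ \ &v_t=ku_{xxx}+v_{xxx}-12(uv)_x .
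\end{align*}
Eight of these systems were shown to be integrable in \cite{S99}. The addendum \cite{S01} identified the remaining one, (v), with a system of Drinfeld and Sokolov \cite{DS}.

This did not prove that every system (\ref{sys}) with the Painlev\'e property is integrable. The search assumed a generic branch $u\sim\phi^{-2}$, $v\sim\phi^{\beta}$, and the infinitely many cases $\beta\le-5$ were examined by computer only down to $\beta=-10$. That nothing exists for $\beta<-3$ was left as a conjecture. Moreover, the test gives only necessary conditions. In the present paper we remove these restrictions. We use a weak and a strong form of the Painlev\'e property:
\begin{itemize}
\item[(S)] whenever a germ of a holomorphic solution can be continued along a loop in the $x$-plane at a fixed $t$, it returns to itself;
\item[(M)] every solution holomorphic in a bidisc $\Delta_x\times\Delta_t$ extends meromorphically to $\C\times\Delta_t$.
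\end{itemize}

\noindent\textbf{Theorem.} \emph{For a system (\ref{sys}), the properties {\rm(S)} and {\rm(M)} are equivalent. They hold if and only if the system is equivalent to one of {\rm(i)--(ix)}, or to one of}
\begin{align*}
\text{(x)}\quad&u_t=u_{xxx}-12uu_x,\qquad v_t=\alpha_0v_{xxx}+kvv_x;\\
\text{(xi)}\quad&u_t=u_{xxx},\qquad v_t=\alpha_0v_{xxx}+\alpha_1u_{xxx}+\alpha_2uu_x+\alpha_3vu_x+\alpha_4uv_x,
\end{align*}
\emph{where $k=0,1$ and the $\alpha_j$ are arbitrary constants with $\alpha_0\ne0$.}

\medskip
Clearly (M) implies (S). In Section 2 we derive the list from (S), with no assumption on the type of singularities. In Section 3 we prove (M) for each system of the list. Section 4 compares the result with earlier work.

\section{Singularity analysis}

We write (\ref{sys}) as $U_{xxx}+B(U,U_x)+MU_t=0$, where $U=(u,v)^T$ and $B$ is bilinear, and assume (S) throughout this section. Primes and dots denote derivatives in $x$ and $t$, and $D=\partial_x$.

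\subsection{Perturbations}

The following lemma justifies, in our setting, Painlev\'e's method of a small parameter and the perturbative test of \cite{CFP}.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let the systems $U_{xxx}+M(\mu)U_t=F(U,U_x,t,\mu)$ be polynomial in $U,U_x$ and holomorphic in $t$ and in the parameters $\mu$; the matrix $M$ may be singular. Suppose that {\rm(S)} holds for small $\mu\ne0$. Then it holds for $\mu=0$. Moreover, every coefficient of a truncated perturbation series $U^0+\mu U^1+\cdots$ returns to itself along each loop along which $U^0$ can be continued.}

\medskip
\noindent\emph{Proof.} Take the Cauchy data of the truncated series at the base point $x_0$ of the loop, for $t$ near $t_0$. It suffices to show that the exact solution $U$ with these data continues along the loop for small $\mu$, holomorphically in $\mu$.

Put $W=U-U^0$ and $Z=(W,W_x/\Lambda,W_{xx}/\Lambda^2)$ with a large constant $\Lambda$. Then $Z_x=EZ_t+G(x,t,Z,\mu)$, where $G(x,t,0,0)=0$ and the matrix $E(\mu)$ satisfies $|E|\le C\Lambda^{-2}$. Hence
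\[
Z(x)=e^{(x-x_0)E\partial_t}Z(x_0)+\int_{x_0}^xe^{(x-y)E\partial_t}G(y,t,Z(y),\mu)\,dy .
\]
The Banach algebra norms $\|\sum Z_j(t-t_0)^j\|_\rho=\sum|Z_j|\rho^j$ satisfy $\|e^{\xi E\partial_t}Z\|_\rho\le\|Z\|_{\rho+|\xi||E|}$. At the point of arc length $l$ use the radius $\rho_0-C\Lambda^{-2}l$, with $\rho_0$ small and $\Lambda$ so large that this radius stays positive. The exponentials then have norm at most $1$. Successive approximations therefore converge for small $\mu$, exactly as for ordinary differential equations. \hfill$\square$

\medskip
The lemma covers the usual expansions
\begin{equation}\label{exp}
u=\sum_{s\ge-2}u_s(t)\phi^s,\qquad v=\sum_{s\ge-2}v_s(t)\phi^s,\qquad\phi=x-\psi(t),\quad\sigma=\dot\psi ,
\end{equation}
because they are perturbation series for $\mu^2U(\psi(t)+\mu x,t)$. A failed compatibility condition would give a logarithm in some coefficient, so all these conditions hold. By \emph{level $s$} we mean the coefficient of $\phi^{s-3}$ in (\ref{sys}).

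\subsection{Double poles}\label{poles}

Put $Q(U)=B(U,U)$. We call $Y\ne0$ a \emph{pole vector} if $Q(Y)=-12Y$, that is, if $Yx^{-2}$ is a solution. Choose the variables so that $Y=(1,0)^T$; then $a=-12$ and $e=0$. The linearization at this solution acts on vector multiples of $x^s$ as $x^{-3}R(s)$, where
\[
R(s)=\begin{pmatrix}K(s)&cs-2b\\0&P(s)\end{pmatrix},\qquad
\begin{aligned}K(s)&=(s+3)(s-2)(s-4),\\P(s)&=s(s-1)(s-2)+gs-2f .\end{aligned}
\]
By Lemma 1, the roots $s_1,s_2,s_3$ of $P$ are distinct integers, and $R(s)=0$ at any common root of $K$ and $P$. We have
\begin{equation}\label{vieta}
\begin{gathered}
\sum s_i=3,\qquad\sum s_i^2=5-2g,\qquad s_1s_2s_3=2f,\\
\Pi:=\prod(s_i+2)=2(f+g+12).
\end{gathered}
\end{equation}
Linearized solutions of the form $tYx^s+Z(x)$ show that
\begin{equation}\label{rule}
M\ker R(s)\subset\operatorname{im}R(s+3).
\end{equation}
The change $u\to u+\gamma v$ preserves $P$ and adds $\gamma(K-P)$ to $cs-2b$. Since $K-P$ is linear, \emph{we can make $b=c=0$ whenever $P\ne K$ has a root in common with $K$.}

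The numbers $s_i+2$ have sum $9$. If $\Pi>0$, they are $(1,2,6)$, $(1,3,5)$, $(2,3,4)$, or $(-i,-j,9+i+j)$ with $0<i<j$. So the positive values of $\Pi$ are, in increasing order,
\begin{equation}\label{values}
12,\ 15,\ 24\ (\text{twice}),\ 39,\ 56,\ 75,\ 84,\ 96,\ 119,\ 120,\ 144,\ \dots
\end{equation}
We claim that \emph{if $0<\Pi\le24$, the system is equivalent to {\rm(i)}, {\rm(iv)}, {\rm(v)}, {\rm(x)}, or to a system with}
\begin{equation}\label{red}
b=c=d=h=0 .
\end{equation}
There are four cases. The first three were treated in \cite{S99}, and we give short derivations for completeness.

\emph{Roots $0,1,2$.} Here $f=g=0$, and we make $b=c=0$. Level $0$ of the second equation gives $p=0$. For $\sigma=0$, level $4$ of the first equation is $d(v_1^2+2v_0v_2)+n\dot v_1=0$, with arbitrary $v_0,v_1,v_2$. Thus $d=n=0$, and we get (x).

\emph{Roots $-1,0,4$.} Here $f=0$, $g=-6$, and we make $b=c=0$. The functions $w=v_{-1}$ and $v_0$ are arbitrary. Level $0$ of the second equation is $hw^2=2\sigma p$, and level $2$ of the first is $n\dot w=0$. So $h=p=n=0$. For $\sigma=v_0=0$ we find
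\[
u_0=\tfrac1{24}dw^2,\quad u_1=0,\quad v_1=u_0w,\quad v_2=\tfrac1{12}q\dot w,\quad6u_3=(m+q)\dot u_0 .
\]
Level $4$ of the second equation, $-12u_0v_2+6u_3w+q\dot v_1=0$, becomes $(m+2q)\dot u_0w=0$. Either $d=0$, which is (\ref{red}), or $m=-2q$, which gives (i).

\emph{Roots $-1,1,3$.} Here $f=-\frac32$, $g=-3$. Since $K(-1)\ne P(-1)$, we can make $c=-2b$. Then $u_{-1}=0$ and $w=v_{-1}$ is arbitrary. Level $0$, and level $1$ of the second equation, give
\[
3v_0=hw^2-2\sigma p,\quad24u_0=2bv_0+dw^2-2\sigma m,\quad w(3u_0-hv_0+\sigma q)=0 .
\]
As $w$ and $\sigma$ are arbitrary,
\[
3d=8h^2-2bh,\qquad12q=3m+2p(b-4h).
\]
The kernel of $R(1)$ is spanned by $Y_1=(b/3,1)^T$. The left kernels of $R(2)$ and $R(4)$ are spanned by $(1,-2b)$ and $(3,2b)$. For the stationary expansion with $w=\sigma=0$, level $4$ requires
\[
(3,2b)\,Q(Y_1)=3d+2bh-8b^2=0,\qquad\text{that is,}\qquad h^2=b^2 .
\]
If $b=0$, we get (\ref{red}). Otherwise (\ref{rule}) with $s=-1$ and $s=1$ gives $n=2bq$ and $3m+2bp+24q=0$. After scaling $v$ to make $h=\frac92$, two possibilities remain:
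\[
b=\tfrac92,\ d=\tfrac{81}2,\ M=p\begin{pmatrix}5&-9\\1&-1\end{pmatrix};\qquad
b=-\tfrac92,\ d=\tfrac{135}2,\ M=p\begin{pmatrix}11&9\\1&-1\end{pmatrix}.
\]
With $p=\frac14$ and $p=-\frac1{20}$, respectively, these are (iv) and (v).

\emph{Roots $-4,-3,10$.} Here $f=-g=60$, and we make $b=c=0$. The perturbation $v=\mu x^{-3}$ produces a logarithm at order $\mu^2$ unless $h=0$. Suppose that $d\ne0$ and scale it to $12$. The stationary equations are then
\[
u''-6u^2+6v^2=\mathrm{const},\qquad v'''+60(vu'-uv')=0 .
\]
They have the perturbation series
\[
u=x^{-2}-\tfrac15\mu^2x^{-6}+\nu\bigl(x^2+\tfrac{32}5\mu^2x^{-2}\bigr)+\cdots,\quad
v=\mu x^{-4}+\tfrac1{15}\mu^3x^{-8}+3\nu\mu+\cdots .
\]
At order $\nu\mu^3$ the second equation has the inhomogeneous term $60\bigl(\frac23+\frac{64}5+\frac{18}5\bigr)x^{-7}\ne0$. Since $P(-4)=0$, a logarithm appears. So $d=0$, and (\ref{red}) holds.

\subsection{Arbitrary nonlinear terms}

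We now show that \emph{every system either has a pole vector with $0<\Pi\le24$, or can be brought to the form (\ref{red}).} Consider the cubic form
\[
C=uQ_2-vQ_1=eu^3+(f+g-a)u^2v+(h-b-c)uv^2-dv^3 .
\]
A line on which $C$ vanishes either contains a pole vector or is \emph{null}, meaning that $Q=0$ on it. If $C\equiv0$, then $Q(U)$ is $U$ times a linear form, and there is a null line. If $C\equiv0$, or if a null line is a multiple zero of $C$, we take that line as the $v$-axis and obtain
\begin{equation}\label{deg}
d=h=b+c=0 .
\end{equation}

\subsubsection*{Systems which cannot be brought to the form (\ref{deg})}

In this case a pole vector cannot be a multiple zero of $C$ either. Indeed, in the variables $x^2U$, $x^3U'$, $x^4U''$ and $\log x$ the stationary system is autonomous, and its nonzero equilibria correspond to pole vectors. By (S), the flow near an equilibrium is $2\pi i$-periodic, so averaging over the period linearizes it. A multiple zero means $f+g=-12$, that is, $P(-2)=0$, which is a zero eigenvalue. There is then a curve of pole vectors, and $C\equiv0$, a contradiction.

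So $C$ has three simple zeros. Choose the variables so that $d\ne0$. The residues of $Q_1(1,\kappa)/C(1,\kappa)$ at finite $\kappa$ have sum $-1$. The residue at a null line is $0$. At a pole vector the Jacobian of $Q$ has the transverse eigenvalue $\Pi/2-12$, so the residue is $-24/\Pi$. This gives a relation of a kind familiar for quadratic systems \cite{Gui}:
\begin{equation}\label{index}
\sum_{\text{pole vectors}}\frac1\Pi=\frac1{24}.
\end{equation}
There are at most three terms, so the least positive $\Pi$ is at most $72$. By (\ref{values}), we have only to exclude $56$ and $39$.

For $\Pi=56$ the roots are $-6,-3,12$. Then $R(-3)=0$, and (\ref{rule}) with $s=-6$ contradicts $\det M\ne0$. So this value never occurs.

If the least positive value is $39$, the other terms of (\ref{index}) have sum $5/312$. One of them must then have $\Pi=39$, $75$, $84$, $96$, $119$ or $120$. The last one has, respectively,
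\[
\Pi=-104,\quad\tfrac{2600}7,\quad\tfrac{728}3,\quad\tfrac{1248}7,\quad\tfrac{37128}{283},\quad130 .
\]
Only $-104$ is not excluded by (\ref{values}). It would need one negative factor $-i$ and two positive factors with sum $9+i$ and product $104/i$. Then $i(8+i)\le104$, so $i=1,2$ or $4$, and none of these gives integer factors.

\subsubsection*{Systems of the form (\ref{deg})}

If $b=0$, we have (\ref{red}). Let $b\ne0$. If $f+g=0$ and $a\ne0$, there is a pole vector with $\Pi=24$. If $f+g=a=e=0$, then $B(U,U_x)=(vu_x-uv_x)(b,f)^T$, and taking $(b,f)^T$ as the second basis vector gives (\ref{red}). Two cases remain, and we show that both contradict (S). Let $\epsilon>0$ be small.
\begin{itemize}
\item If $f+g\ne0$, scale $u$ to make $f+g=-12$, and scale $v$ to make $b=\epsilon^{-2}$. Then $e$ is a constant multiple of $\epsilon^2$.
\item If $f+g=a=0$ and $e\ne0$, subtract a multiple of $u$ from $v$ to make $f=g=0$. Then scale $u$ and $v$ to make $e=-12$ and $b=\epsilon^{-2}$.
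\end{itemize}
In both cases $a,f,g$ do not depend on $\epsilon$, and $e+f+g=-12$ at $\epsilon=0$. With $v=\kappa u$ the stationary system becomes
\begin{gather*}
u'''+auu'=u^2y,\qquad\kappa'=\epsilon^2y,\qquad\epsilon y'=\eta,\\
\epsilon\eta'=-\kappa uy-\bigl(e+(f+g-a)\kappa\bigr)u'-3\epsilon\eta u'/u-\epsilon^2(3u''/u+gu)y .
\end{gather*}
Put $x=\exp(i\theta)$ with real $\theta$. This is a smooth singularly perturbed system with slow variables $\theta,u,u',u'',\kappa$ and fast variables $y,\eta$. Its reduced system has the solution $\kappa=1$, $u=x^{-2}$. Along this solution the fast eigenvalues are $\pm(x^2\kappa u)^{1/2}=\pm1$.

We apply Fenichel's theorem \cite{Fen}. It states that a compact normally hyperbolic piece of the critical manifold persists for small $\epsilon$, with a flow close to the reduced one, and has stable fibres which contract at an exponential rate of order $1/\epsilon$. Hence there are two distinct solutions on $0\le\theta\le2\pi$ whose distance at $\theta=2\pi$ is smaller than at $\theta=0$. They cannot both return to their initial values, so (S) fails.

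\subsection{Systems (\ref{red}) with $n\ne0$}

We show that \emph{such a system must be linear.} It is then equivalent to a case of (xi), since $M$ can be made triangular.

Suppose first that $a=f=g=0$ and $e\ne0$. For travelling waves $U(x-t)$, the scaling $(x,u,v)\to(\mu x,\mu^{-4}u,\mu^{-6}v)$ leads at $\mu=0$ to $u^{(5)}+ne\,uu'=0$. The linearization at $u=-1680x^{-4}/(ne)$ has solutions $x^s$ with $s^2-3s+42=0$. They branch, contrary to Lemma 1.

Suppose now that $(a,f,g)\ne0$. The scaling $(v,t)\to(v/\mu,nt/\mu)$ leads at $\mu=0$ to
\begin{equation}\label{lim}
u_{xxx}+auu_x+v_t=0,\qquad v_{xxx}+fvu_x+guv_x=0,
\end{equation}
which must have the property (S). We may still multiply $(a,f,g)$ by a nonzero constant, and so we reach one of four cases.

\emph{Case $2f+5g=-210$, $a\ne-12$.} There is a solution $u=x^{-2}$, $v=2(a+12)tx^{-5}$. For $j=1,2,\dots$, its linearization has a nonzero solution $(\gamma_1t^{j-1}x^s,\gamma_2t^jx^{s-3})$ whenever
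\[
(s-2)(s^2-s+a)P(s-3)=2j(a+12)(fs-5g).
\]
These are infinitely many distinct monic sextics with the same sum of squares of roots. They cannot all have only integer roots.

\emph{Case $2f+5g=-210$, $a=-12$.} Take $u=x^{-2}-\frac1{24}\mu x^{-2}+\cdots$, $v=\mu tx^{-5}+\cdots$. At order $\mu^2$ the second equation has the inhomogeneous term $\frac1{24}(2f+5g)tx^{-8}$. Since $P(-5)=0$, a logarithm appears.

\emph{Case $2f+5g=0$, $a=-12$.} The integers $s_i+5$ have sum $18$ and product $210$. One of them is $7j$, and the other two have sum $18-7j$ and product $30/j$. The inequality $|18-7j|\le|30/j|+1$ leaves $j=-1,1,2,3$, and only $j=1$ gives integers. So the roots are $0,1,2$ and $f=g=0$. The perturbation $v=\mu tx$ of $(x^{-2},0)$ then gives a logarithm in $u$, because $K(4)=0$.

\emph{Case $a=0$, $f=-300$, $g=120$.} Travelling waves $u(x-t)$ with $v=u''$ satisfy $u^{(5)}+120uu'''-300u'u''=0$. The linearization at $u=x^{-2}$ has the indicial polynomial $s^5-10s^4+155s^3+\cdots$. The sum of squares of its roots is negative, so they are not all integers.

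Each case contradicts Lemma 1.

\subsection{Triangular systems}\label{tri}

It remains to study (\ref{red}) with $n=0$. If $a=0$, we get (xi). Otherwise we make $a=-12$ and $m=-1$, so that $u$ solves the KdV equation. Scaling $v$ and passing to the limit, we see that (S) also holds when the second equation is replaced by
\begin{equation}\label{hom}
v_{xxx}+guv_x+fu_xv+qv_t=0 .
\end{equation}
If $g=0$, then (\ref{vieta}) gives the roots $0,1,2$, and we get (x) as in Section \ref{poles}. Let $g\ne0$. The roots of $P$ may now be arbitrarily far apart, which is the difficulty met in \cite{S99}. We avoid it by computing an obstruction at $x=\infty$ instead of $x=0$.

Use the Galilean symmetry $u=\gamma+\tilde u(x-12\gamma t,t)$ of the KdV equation, and drop the tilde. In the moving frame, (\ref{hom}) acquires the term $\kappa v_x$, where $\kappa=(g-12q)\gamma$. For $u=x^{-2}$ and $v=y(x)\exp(-\lambda t/q)$ it becomes
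\[
\ell y=\lambda y,\qquad\ell=D^3+(gx^{-2}+\kappa)D-2fx^{-3}.
\]
All solutions of this equation are single-valued. They are meromorphic, since $x=0$ is a regular singular point. The same is then true of the adjoint equation $\ell^*y=\lambda y$.

Halphen's theorem \cite[Theorem 1.1]{GUW} states the following. If a monic linear differential equation has rational coefficients bounded at infinity, and all its solutions are meromorphic, then it has a basis of solutions of the form $\exp(zx)$ times a rational function. Suppose that the equation $z^3+\kappa z=\lambda$ has simple roots. Substituting such solutions and expanding at infinity, we find for each root $z$ the solutions
\begin{gather*}
y_z=\exp(zx)\Bigl(1+\frac{\alpha(z)}x+\cdots\Bigr),\qquad
y_z^*=\exp(-zx)\Bigl(1-\frac{\alpha(z)}x+\cdots\Bigr),\\
\alpha(z)=\frac{gz}{3z^2+\kappa},
\end{gather*}
of the equation and of its adjoint. The brackets are polynomials in $1/x$.

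The KdV equation has the perturbation
\[
u=x^{-2}+\mu\,\eta(x)\exp t+\cdots,\qquad\eta=\Bigl(1-\frac4x+\frac8{x^2}-\frac8{x^3}\Bigr)\exp x .
\]
For $v=(y_z+\mu Y(x)\exp t+\cdots)\exp(-\lambda t/q)$ we obtain
\begin{equation}\label{Y}
(\ell-\lambda+q)Y=-(g\eta y_z'+f\eta'y_z),
\end{equation}
and $Y$ is single-valued by Lemma 1. Now impose the three-wave resonance $(z+1)^3+\kappa(z+1)=\lambda-q$, that is,
\begin{equation}\label{res}
3z(z+1)+1+q+\kappa=0 .
\end{equation}
Assume that the cubic for $\lambda-q$ also has simple roots, and multiply (\ref{Y}) by $y^*_{z+1}$. The left-hand side is the derivative of a single-valued function, so its residue at $0$ vanishes. On the right-hand side the exponentials cancel and leave a polynomial in $1/x$. Its coefficient of $1/x$ must vanish:
\begin{equation}\label{key}
(gz+f)\bigl(\alpha(z)-\alpha(z+1)-4\bigr)=0 .
\end{equation}

If $g\ne12q$, then $\kappa$ is arbitrary, and we define it by (\ref{res}). Both cubics have simple roots for all but finitely many $z$, so (\ref{key}) becomes the identity
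\[
\frac{gz}{3z+1+q}+\frac{g(z+1)}{3z+2-q}+4=0 .
\]
Letting $z\to\infty$ gives $g=-6$. The poles disappear only for $q=-1$ or $q=\frac12$.

If $g=12q$, then $\kappa=0$. Suppose that $q\ne-1,-\frac14$. Then (\ref{res}) has two distinct roots $z\ne0,-1$, and $gz+f\ne0$ for at least one of them. Now (\ref{key}) gives $g=-4(1+q)$, whence $q=-\frac14$, a contradiction. So $(g,q)=(-12,-1)$ or $(-3,-\frac14)$.

For these values of $g$ we find the roots and $f$ from (\ref{vieta}). Seven cases remain:
\[
\begin{array}{ccccc}
g&\text{roots}&f&q&\text{system}\\\hline
-6&-1,0,4&0&1/2\ \text{ or }\ {-1}&\text{(i) with $k=0$, or (ii)}\\
-6&-2,2,3&-6&1/2\ \text{ or }\ {-1}&\text{(viii) or (vii)}\\
-3&-1,1,3&-3/2&-1/4&\text{(iii)}\\
-12&-2,0,5&0&-1&\text{(vi)}\\
-12&-3,2,4&-12&-1&\text{(ix)}
\end{array}
\]

To justify the last column, we restore the terms $euu_x+pu_t$. The change $v\to v+\gamma u$ adds $\gamma(f+g+12)$ to $e$ and $\gamma(1+q)$ to $p$. If $f+g\ne-12$, we use it to make $e=0$. If $f+g=-12$, then $P(-2)=0$, and $u=x^{-2}$ gives a logarithm in $v$ unless $e=0$.

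Now take (\ref{exp}) with $v_{-2}=v_{-1}=0$. Level $0$ gives $u_0=\sigma/12$ and $fv_0=\sigma p$. So $p=0$ if $f=0$. If $3$ is a root, level $3$ gives $p\dot u_0+q\dot v_0=0$, that is, $p(f+12q)=0$. So $p=0$ for (iii) and (vii). For (viii), the change $v\to v+\gamma u$ removes $p$ and keeps $e=0$. In the last row, $\gamma=-p$ turns $pu_t$ into $pu_{xxx}$, and scaling $v$ gives (ix).

Thus (S) implies that the system is equivalent to one of (i)--(xi).

\section{Meromorphic continuation}

\subsection{Zero-curvature equations}

We need a form of Domrin's theorem \cite{Dom}, which was extended to matrix soliton equations by Shumkin \cite{Shu}. We include a proof by Domrin's method, in order to have exactly the hypotheses that we use.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $J$ be a constant diagonalizable matrix such that $J$ and $J^3$ have the same eigenspaces. Let $X=zJ+V$ and $T=z^3J^3+z^2T_1+zT_2+T_3$ be holomorphic near $(x,t)=(0,0)$ and satisfy $X_t=T_x-[X,T]$ for all $z$. If $V$ is block off-diagonal with respect to these eigenspaces, then $V$ extends meromorphically to $\C\times\Delta$, where $\Delta$ is a disc around $t=0$.}

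\medskip
\noindent\emph{Proof.} Let the subscripts $\mathrm d$ and $\mathrm o$ denote the block diagonal and off-diagonal parts. There is a unique formal series $F=I+\sum_{j\ge1}F_jz^{-j}$ with off-diagonal $F_j$ such that $F_t=TF-F(TF)_{\mathrm d}$. With $F_0=I$ and $F_j=0$ for $j<0$, it is given by
\[
[J^3,F_j]=\dot F_{j-3}-\sum_{i=1}^3(T_iF_{j-i})_{\mathrm o}+\sum_{i=1}^3\ \sum_{k+l=j-i,\ k\ge1}F_k(T_iF_l)_{\mathrm d}.
\]
The series $F^{-1}(XF-F_x)$ is block diagonal too, since by zero curvature its highest off-diagonal coefficient would commute with $J^3$. Hence $F_x=XF-F(XF)_{\mathrm d}$. By induction, $F_j$ equals $-(\operatorname{ad}J)^{-j}D^{j-1}V$ plus a universal polynomial in lower $x$-derivatives of $V$. So $\Phi(t)=F(0,t)$ determines the Taylor series of $V$ at $x=0$.

To estimate $\Phi$, take a small $r\le1$ and put $\|y\|_j=\sup_{|t|<r}(r-|t|)^{j/3}|y(t)|$. Cauchy's inequality gives $\|\dot y\|_j\le j\|y\|_{j-3}$. The numbers $\nu_j=\|\Phi_j\|_j/j!^{1/3}$ therefore satisfy $\nu_j\le C\sum_{i=1}^3\sum_{k+l=j-i}\nu_k\nu_l$. They are majorized by the Taylor coefficients of the algebraic function $\nu=1+C(\zeta+\zeta^2+\zeta^3)\nu^2$. So the coefficients of $\Phi$, and hence of $\Phi^{-1}$, are bounded by $C^jj!^{1/3}$ on $\Delta=\{|t|<r/2\}$, with a new $C$.

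For $0<\omega<1$, let $\mathcal R_\omega$ consist of the matrix series $\sum_{j\in\mathbb Z}N_jz^{-j}$ such that, for some $C$,
\[
|N_j|\le C^{j+1}j!^{\omega},\qquad|N_{-j}|\le C^{j+1}/j!\qquad(j\ge0).
\]
This is a ring with absolutely convergent products, because $j!\,k!\le(j+k)!\le2^{j+k}j!\,k!$. Let $N_-$ be the part of $N$ with negative powers of $z$, and let $N_+=N-N_-$. Put $G=\exp(xzJ)$. The map $N_-\mapsto(N_-G)_-$ has the inverse $N_-\mapsto(N_-G^{-1})_-$. Consequently, for $N\in\mathcal R_{1/2}$,
\begin{equation}\label{RH}
(NG\Phi^{-1})_-=0\quad\Longleftrightarrow\quad N_-=\mathcal KN:=-\Bigl(\bigl((NG)_+\Phi^{-1}\bigr)_-\Phi G^{-1}\Bigr)_- .
\end{equation}

Let $\mathcal B$ be the Banach space of series $N=N_-$ with the norm $\sup|N_j|/j!^{1/2}$. The series $(NG)_+$, and hence $\mathcal KN$, lies in $\mathcal R_{1/3}$. The bounds are uniform for $N$ in the unit ball of $\mathcal B$, bounded $x$, and $t\in\Delta$. So $\mathcal K$ is a compact operator on $\mathcal B$, holomorphic on $\C\times\Delta$, and it vanishes at $x=0$. By the analytic Fredholm theorem, (\ref{RH}) has a solution $N=I+N_-$ which is meromorphic on $\C\times\Delta$ and holomorphic near $x=0$. At $x=0$ it equals $\Phi$.

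Put $\tilde V=[N_1,J]$. The series $W=N_x+zNJ-(zJ+\tilde V)N$ has only negative powers of $z$. On the other hand, $WG\Phi^{-1}=(D-zJ-\tilde V)(NG\Phi^{-1})$ has none. By (\ref{RH}), $W=\mathcal KW\in\mathcal B$, so $W=0$ near $x=0$. Therefore $NN_{\mathrm d}^{-1}$ satisfies the same $x$-equation as $F$, with $\tilde V$ in place of $V$, and equals $\Phi$ at $x=0$. Hence $\tilde V$ and $V$ have the same Taylor series. \hfill$\square$

\subsection{The systems (i)--(xi)}

It suffices to extend a solution near each $t_0\in\Delta_t$, since such extensions agree on overlaps. Below, $\tau$ is a constant multiple of $t$. We also allow coefficients in the commutative algebra $\C[\varepsilon]/(\varepsilon^2-k)$, whose elements are regarded as $2\times2$ matrices.

For (xi), the equations for $u$ and then for $v$ are linear. The approximations in the proof of Lemma 1 then converge on every disc in $x$, with no smallness condition. So the solutions extend holomorphically.

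For the other systems we use operators of the kind introduced in \cite{DS}:
\[
A_\pm=D^3-3uD-\tfrac32u_x\pm S,\qquad L_2=D^2+y,\qquad L_3=D^3+2wD+w_x .
\]
Comparing coefficients, we find that $L_{j,\tau}=A_-L_j-L_jA_+$ is equivalent, for $j=2$ and $j=3$ respectively, to
\begin{align}
2S&=3(y+2u)_x,&y_\tau&=-\tfrac12(y+3u)_{xxx}-3uy_x-6u_xy-3yy_x,\label{L2}\\
2S&=3(2w+3u)_x,&w_\tau&=-(2w+3u)_{xxx}-3uw_x-6u_xw-6ww_x.\label{L3}
\end{align}

\emph{The systems {\rm(i), (iii), (v), (viii), (x)}.} Take $S$ from (\ref{L2}). The relation $L_\tau=[A_+,L]$ holds in the following cases, where the left factor of $L$ corresponds to the opposite sign of $S$:
\[
\begin{array}{llll}
\text{KdV:}&\tau=4t,&y=-2u,&L=L_2;\\
\text{(i):}&\tau=4t,&y=-2u-2\varepsilon v,&L=(D^2-2u+2\varepsilon v)L_2;\\
\text{(v):}&\tau=10t,&y=-2u-3v,\ \ w=\frac32(v-u),&L=L_3L_2 .
\end{array}
\]
The last line is the identification made in \cite{S01}.

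Let $\nu=2,4,5$ be the order of $L$. Choose a basis of common solutions of $L\varphi=0$ and $\varphi_\tau=A_+\varphi$, with the first two in $\ker L_2$ and with all successive Wronskians invertible at the base point. It gives a local factorization
\[
L=(D-\omega_\nu)\cdots(D-\omega_1),\qquad L_2=(D-\omega_2)(D-\omega_1),\qquad\sum\omega_i=0 .
\]
Apply the corresponding Darboux transformations to a solution $\varphi_1$ of $L\varphi=z^\nu\varphi$, $\varphi_\tau=A_+\varphi$. We obtain
\[
\varphi_{i,x}=z\varphi_{i+1}+\omega_i\varphi_i,\qquad\varphi_{i,\tau}=A_i\varphi_i,\qquad\varphi_{\nu+1}=\varphi_1,
\]
where the $A_i$ are monic third-order operators independent of $z$. This has the form of Lemma 2, with $J$ the cyclic permutation matrix. Indeed, $\nu$ is prime to $3$, and $V=\operatorname{diag}(\omega_i)$ is off-diagonal in the eigenbasis of $J$ because $\sum\omega_i=0$. So the coefficients of $L$ and $L_2$ extend meromorphically, and with them $u$ and $v$. This proves (M) for the KdV equation, (i) and (v), and hence for (x).

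For (iii), add to the KdV problem a component $\chi$ with
\[
\chi_x=v\varphi_1,\qquad\chi_\tau=v\varphi_1''-v'\varphi_1'+(v''-3uv)\varphi_1 .
\]
Lemma 2 applies again: $J$ has the eigenvalues $1,-1,0$, and $v$ is an entry of $V$. A solution of (viii) is locally $(u,\tilde v_x)$, where $(u,\tilde v)$ solves (i) with $k=0$.

\emph{The systems {\rm(ii), (iv), (vi), (vii), (ix)}.} We embed them in the vector system
\begin{equation}\label{akns}
\begin{aligned}
\mathbf q_\tau&=\mathbf q'''+3(\mathbf q\cdot\mathbf r)\mathbf q'+3(\mathbf q'\cdot\mathbf r)\mathbf q,\\
\mathbf r_\tau&=\mathbf r'''+3(\mathbf q\cdot\mathbf r)\mathbf r'+3(\mathbf q\cdot\mathbf r')\mathbf r .
\end{aligned}
\end{equation}
This is the third flow of the Lax operator $D+\sum q_iD^{-1}r_i$ \cite{SS}. Its linear problem is
\begin{align*}
\varphi_x&=z\varphi-\mathbf q\cdot\boldsymbol\chi,&\varphi_\tau&=\varphi'''+3(\mathbf q\cdot\mathbf r)\varphi'+3(\mathbf q'\cdot\mathbf r)\varphi,\\
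\boldsymbol\chi_x&=\mathbf r\varphi,&\boldsymbol\chi_\tau&=\mathbf r\varphi''-\mathbf r'\varphi'+\bigl(\mathbf r''+3(\mathbf q\cdot\mathbf r)\mathbf r\bigr)\varphi .
\end{align*}
By Lemma 2 with $J=\operatorname{diag}(1,0,\dots,0)$, all local solutions $\mathbf q,\mathbf r$ extend meromorphically. Take $\tau=t$, $\varepsilon^2=0$, and
\[
\begin{array}{lll}
\text{(ii):}&\mathbf q=(-2u,0),&\mathbf r=(1,v);\\
\text{(vii):}&\mathbf q=(-2u,v),&\mathbf r=(1,0);\\
\text{(ix), }k=0\text{:}&\mathbf q=-2(u+\varepsilon v),&\mathbf r=1;\\
\text{(vi):}&\mathbf q=-2u+\varepsilon\xi,&\mathbf r=1+\varepsilon v .
\end{array}
\]
Here $\xi$ is any local solution of $\xi_t=\xi_{xxx}-12(u\xi)_x+24vuu_x$. The case $k=1$ of (ix) reduces to $k=0$ on subtracting $\frac13(u-xu_x)$ from $v$.

Finally, for (iv) put $\tau=-2t$, $y=3v-2u$, $w=\frac32(v-u)$ and $S=\frac92v_x$. Then (\ref{L2}) and (\ref{L3}) hold with the same $S$. Let $r_1,r_2$ be independent common solutions of $L_2r=0$ and $r_\tau=A_+r$. Their Wronskian $r_1r_2'-r_2r_1'$ is constant by (\ref{L2}), and we normalize it to $1$. The vector $\mathbf q=(L_3r_2,-L_3r_1)$ satisfies $\mathbf q_\tau=A_-\mathbf q$. Since $L_3r_i=-ur_i'+\frac12(u-3v)_xr_i$, we have
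\[
\mathbf q\cdot\mathbf r=-u,\qquad3\,\mathbf q\cdot\mathbf r'=-\tfrac32u_x+S,\qquad3\,\mathbf q'\cdot\mathbf r=-\tfrac32u_x-S .
\]
So $\mathbf q$ and $\mathbf r$ solve (\ref{akns}). Therefore $u=-\mathbf q\cdot\mathbf r$ and $y=-r_1''/r_1$ extend meromorphically, and so does $v$. The theorem is proved.

\section{Conclusion}

The systems (i)--(ix) are integrable by \cite{S99,S01}, the system (x) is uncoupled, and (xi) amounts to two linear equations solved in turn. Thus \emph{every system (\ref{sys}) without branching solutions is integrable}, whereas \cite{S01} established this for the systems found by a restricted search. We end with some comparisons.

\begin{itemize}
\item The conjecture of \cite{S99} also holds for the formal test. In \cite{S99} the case $\beta=-4$ was excluded, and $\beta\le-5$ was reduced to the triangular systems of Section \ref{tri}. If such a system passes the test, then choosing exponentials for the arbitrary functions gives formal Laurent solutions of $\ell y=\lambda y$ and of (\ref{Y}). This is all that (\ref{key}) needs. So the roots of $P$, among them $\beta$, are at least $-3$. A one-parameter triangular family was tested earlier in \cite{S04}.

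\item Looking for obstructions on resonant waves is an idea of Zakharov and Schulman \cite{ZS}. Here it is applied to waves on a singular background, where it turns a condition on monodromy into the elementary relation (\ref{key}).

\item Classifications by higher symmetries use a different criterion. Foursov \cite{Fou} bounded the order of the symmetries. Mikhailov, Novikov and Wang \cite{MNW} need no such bound, and treat systems with a diagonal leading matrix. Our theorem concerns the solutions themselves, and it includes leading matrices with a Jordan block, as in (iv) and in (ix) with $k=1$.

\item We have not treated singular dispersion matrices, or more than two components.
\end{itemize}

\end{document}
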